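# Active hierarchical clustering with O(N log N) similarities, for every tree and every noise rate below 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson, Dasarathy, Singh and Nowak showed that the clusters of size Ω(log N) in a balanced hierarchy can be recovered from O(N log² N) adaptively chosen similarities, when each similarity is persistently corrupted with a small constant probability q. In the same model, we give a near-linear-time algorithm that uses O(N log N) similarities, needs no balance assumption, and tolerates every q < 1/2. It recovers exactly every split whose two sides have size Ω(log N), and recovers every other cluster up to O(log N) items. The query bound and the split size are optimal up to constants, and the threshold 1/2 is sharp. When the uncorrupted entries come from a consistent matrix, we recover all clusters of size Ω(log N) exactly for q < 1 − 1/√2. This threshold is also sharp.

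## 1. Model and results

A *hierarchy* on a set X of N ≥ 2 items is a rooted binary tree with leaf set X. Its *clusters* are the leaf sets of its subtrees. A *split* is the pair of child clusters of an internal node. Any two disjoint clusters are separated by a unique split. We write T|Y for the hierarchy that T induces on Y ⊆ X. Two hierarchies are *r-close* if every cluster of either has symmetric difference at most r with some cluster of the other.

Let T be the unknown hierarchy, and write ab|c if some cluster of T contains a and b but not c. An algorithm adaptively queries entries of a symmetric similarity matrix s.

**The general model** [1, Section 4]. Each pair of items is *corrupted* independently with probability at most q. An adversary who knows T and the corrupted pairs fixes s, subject to one condition:

$$ab|c\ \text{ and none of } ab,\ ac,\ bc \text{ is corrupted}\quad\Longrightarrow\quad s_{ab}>\max(s_{ac},s_{bc}).\tag{1}$$

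Repeating a query returns the same value.

**The planted model** is the special case in which s agrees, on uncorrupted pairs, with a matrix that satisfies the inequality in (1) for all ab|c. That requirement is the tight clustering condition of [1].

### Previous results

The main theorem of [1] (Theorem 4.2) recovers clusters of size Ω(log N) with O(N log² N) queries. It assumes that splits are *η-balanced* for a constant η, meaning that each side holds at least an η fraction of the items. It also requires 1 − (1−q)² < η(1−q)². This forces q < 1 − √(2/3) ≈ 0.184, and forces q → 0 as η → 0. To my knowledge, this remains the best result in this model. Krishnamurthy, Balakrishnan, Xu and Singh [2] obtain the same query bound for balanced trees under subgaussian noise.

Bounds of O(N log N) for arbitrary trees are known in three other settings: without noise [3, 1], with fresh noise on every triplet query [4], and with persistent errors that are independent across quartets [5]. For persistent errors that are independent across triplets, Braverman, Ergun, Wang and Zhou [6] build partial trees of logarithmic resolution using quadratically many queries or more. These results do not apply here, because a single corrupted pair can spoil every test that contains it.

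Corruptions of the planted kind have also been studied for metric clustering and spanning trees [9, 10]. In particular, [10] proves an impossibility result for spanning trees at rate 1/2.

### New results

Let 0 < δ ≤ 1/2 and Λ = ln(2N/δ).

**Theorem 1.** Let q = 1/2 − ε with 0 < ε ≤ 1/2. There are a number μ = O(ε⁻⁷Λ) and a randomized algorithm making O(ε⁻⁸NΛ) queries with the following guarantee. For every hierarchy T in the general model, with probability at least 1 − δ, it outputs a hierarchy $\hat T$ such that:

- (a) T and $\hat T$ have exactly the same splits with both sides of size at least μ;
- (b) T and $\hat T$ are μ-close.

For fixed ε, the running time is $N\Lambda^{O(1)}$.

In particular, an η-balanced cluster of size at least μ/η is recovered exactly, together with its two children, whatever the rest of the tree looks like. Theorem 1 therefore contains the guarantee of [1].

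**Theorem 2.** Fix q < 1 − 1/√2. In the planted model, an algorithm using O(NΛ) queries and $N\Lambda^{O(1)}$ time outputs, with probability at least 1 − δ, a hierarchy containing every cluster of T of size at least $c_q\Lambda$.

**Theorem 3.** Each statement below holds for every randomized algorithm on some instance, as N → ∞. Parts (i)–(iv) hold already in the planted model. Parts (ii)–(v) allow unlimited queries.

- (i) For q = 0 and at most (N log₂ N)/200 queries, the output contains all clusters of size at least √N with probability at most 1/10 + o(1).
- (ii) For q = 1/2, the output contains all splits with both sides of size at least ⌊N/3⌋ with probability at most 1/2.
- (iii) For fixed 0 < q < 1/2, the output contains all splits with both sides of size at least ⌊ln N/(4 ln(1/q))⌋ with probability o(1).
- (iv) For q = 1 − 1/√2, the output misses a cluster of size N − 1 with probability at least 1/2 − o(1).
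- (v) In the general model, the output misses a cluster of size N − 1 with probability at least q/2.

Parts (i)–(iii) show that, for fixed q > 0 and δ = 1/poly(N), Theorem 1(a) has optimal query complexity and split size, and that its range of q cannot be extended. Parts (iv) and (v) show that both hypotheses of Theorem 2 are necessary. I do not claim optimal dependence on ε. The constants are large, including the exponent of Λ in the running time.

### Approach

We repeatedly double a random sample while maintaining an approximate hierarchy on it. In each round, every item is first located roughly, using O(Λ) tests that each cost O(1) queries and succeed with constant probability. Local queries then reject all sets that substantially cross a true cluster. A dynamic program assembles a hierarchy from the surviving sets. Its error bound is the same as that of the previous round, so errors do not accumulate.

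The pattern of rough insertion followed by local repair comes from noisy sorting [7, 8]. Our search adapts the multiplicative-weights method of [12], which is also used in [4]. Weak regularity [14, 15] is needed only for the running time.

## 2. Preliminaries

Two sets Z and C *r-cross* if each of Z∩C, Z∖C and C∖Z has at least r items. They *cross* if they 1-cross.

**Lemma 4.** Let Z be a nonempty set of leaves of a hierarchy. If Z crosses no cluster, it is a cluster. If Z r-crosses no cluster, then |Z△C| ≤ 3r for some cluster C.

*Proof.* For the first claim, take the smallest cluster containing Z. Unless it is a singleton, Z meets both its children and lies in neither. So Z contains both.

For the second claim, if |Z| ≤ 3r, take a singleton in Z. Otherwise let C be a minimal cluster with |Z∖C| < r. Then |Z∩C| > 2r, so C has children C₁, C₂, and |Z∖Cᵢ| ≥ r for both. Hence, for each i, either |Cᵢ∖Z| < r or |Z∩Cᵢ| < r.

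If the first alternative holds for both children, then |Z△C| < 3r. Otherwise, say |Z∩C₂| < r. Then |Z∩C₁| > r, so |C₁∖Z| < r. Also |Z∖C₁| < 2r, so |Z△C₁| < 3r. ∎

### Parameters and rounds

Set

$$k=\lceil4\varepsilon^{-4}\rceil,\quad g=\lceil8\varepsilon^{-2}\Lambda\rceil,\quad m=\lceil8g/\varepsilon\rceil,\quad M=3000km,\quad \tau=\lceil1000\Lambda\rceil,\quad \mu=3M.$$

Then m ≥ 16g ≥ 512Λ. We may assume that every pair is corrupted with probability exactly q, since declaring additional pairs corrupted preserves (1).

The algorithm orders X uniformly at random. Let $X_j$ be the prefix of length min(2ʲ, N). For 1 ≤ j ≤ ⌈log₂ N⌉ + 1, round j passes from $P=X_{j-1}$ to $Y=X_j$. There are at most N rounds, the sizes |Y| sum to at most 4N, and P = Y = X in the last round.

### Three likely events

Let A and B be disjoint k-sets not containing an item x. Call (A,B) *clean for x* if:

- x has at least (1+ε)k/2 uncorrupted pairs to each of A and B; and
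- for all A′ ⊆ A and B′ ⊆ B of size at least εk, fewer than half of the pairs in A′×B′ are corrupted.

By Hoeffding's inequality, a fixed (A,B) fails to be clean for x with probability at most

$$2e^{-\varepsilon^2k/2}+4^ke^{-2\varepsilon^4k^2}\le 2e^{-8}+(4e^{-8})^k<0.001.$$

A *band* of P is a set (C∖C′)∩P, where each of C and C′ is a cluster of T or is empty.

**Lemma 5.** With probability at least 1 − 3δ/4, the following all hold.

- **(E1)** Between any two disjoint sets of size at least g, the fraction of corrupted pairs is less than (1−ε)/2.
- **(E2)** Fix any round and item x. Let L\* and R\* be disjoint bands of P with x removed, each of size at least M/2. At most a 0.011 fraction of the pairs of k-sets A ⊆ L\*, B ⊆ R\* fail to be clean for x.
- **(E3)** Fix any round, and let F = C∖(C′∪C″), where C, C′, C″ are clusters of T or empty. If |F∩P| ≤ 3M, then |F∩Y| ≤ 12M.

*Proof.* For (E1), averaging reduces the claim to sets of size exactly g. The failure probability is at most $N^{2g}e^{-\varepsilon^2g^2/2}\le e^{-2\Lambda}\le\delta/4$.

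For (E2), condition on the ordering and fix x, L\*, R\*. We use Hoeffding's argument for U-statistics [13]. Choose t = 1500m disjoint k-sets $A_i\subseteq L^*$ and t disjoint k-sets $B_i\subseteq R^*$. The t indicators that $(A_i,B_i)$ is not clean depend on disjoint sets of pairs, so they are independent. The fraction in (E2) is the average of their mean over all such choices. By Jensen's inequality, its moment generating function is at most that of one such mean. It therefore exceeds 0.011 with probability at most $e^{-2t(0.01)^2}\le e^{-150\Lambda}$. There are at most 16N⁶ choices of round, item and bands, so the total is at most δ/4.

For (E3), condition on Y. Then P is a uniform subset of Y of a fixed size at least |Y|/2. Suppose f = |F∩Y| > 12M. Hoeffding's inequality without replacement gives $\Pr(|F\cap P|\le f/4)\le e^{-f/8}\le e^{-M}$. There are at most 8N⁴ choices, so the total is at most δ/4. ∎

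Until the end of Section 4, fix an ordering and a set of corrupted pairs satisfying (E1)–(E3), and fix s. All remaining probabilities refer to fresh random choices of the algorithm.

## 3. Three tools

### 3.1 A test with constant cost

When q is near 1/2, most triples contain a corrupted pair, so a majority vote over triples fails. We use the following test instead.

**Test(x; L, R).** Draw uniform k-sets A ⊆ L∖{x} and B ⊆ R∖{x}. Query A×B and all pairs between x and A∪B. A pair (a,b) ∈ A×B *shows* the outcome xa|b, xb|a or ab|x according to which similarity in its triple is strictly largest. If the maximum is tied, it shows nothing.

An outcome is *supported* if there are A₀ ⊆ A and B₀ ⊆ B, each of size at least (1+ε)k/2, with this property: for all A′ ⊆ A₀ and B′ ⊆ B₀ of size at least εk, more than half of A′×B′ shows that outcome. Return a supported outcome, or an arbitrary outcome if none is supported.

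**Lemma 6.** Let L, R ⊆ P be disjoint sets of size at least M. Suppose that L\* and R\* are disjoint bands of P with |L△L\*| ≤ 6m and |R△R\*| ≤ 6m. Suppose also that all triples (x,a,b) with a ∈ L\*∖{x} and b ∈ R\*∖{x} have the same true outcome. Then Test(x; L, R) returns that outcome with probability at least 0.98.

*Proof.* At most one outcome is supported. Indeed, the sets A₀ for two outcomes intersect in at least εk items, as do the sets B₀. Both outcomes would have a strict majority on the product of these intersections.

Remove x from all four sets. Each still has at least M/2 items. A uniform k-subset of L, or of L\*, lies in L∩L\* except with probability at most 6mk/(M/2) = 0.004. Conditional on lying there, it is uniform there. The two samples can therefore be coupled to agree with probability at least 0.996, and the same holds for R and R\*.

By (E2), with probability at least 1 − 0.008 − 0.011, the sample satisfies A ⊆ L\* and B ⊆ R\* and is clean for x. In that case, let A₀ and B₀ consist of the items whose pair with x is uncorrupted. By (1), they support the true outcome. ∎

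The lemma holds for all such L and R simultaneously, so these sets may depend on earlier answers.

### 3.2 Searching when the target may lie

**Lemma 7.** Let H be a tree with between 2 and 2N nodes, and let t be an unknown target node. Asking a node returns one of its neighbours. At any node other than t, the answer points toward t with conditional probability at least 0.98, given the past. Answers at t are arbitrary. Then 2τ questions suffice to find a node within distance 1 of t, with probability at least $1-e^{-7\Lambda}$.

*Proof.* Give each node weight 1, and repeat the following step τ times. Choose a node c such that each component of H − c has at most half of the total weight. Ask c, obtaining u, and then ask u.

- If u answers c, the step *names* the edge cu.
- Otherwise, halve all weights outside the component of H − c containing u.

Call a step *correct* if all its answers at nodes other than t point toward t. A step is incorrect with conditional probability at most 0.04. By the Azuma–Hoeffding inequality, at most τ/10 steps are incorrect, except with probability $e^{-2(0.06)^2\tau}\le e^{-7\Lambda}$. Assume this bound holds.

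An edge named in a correct step contains t, since two adjacent nodes that both point toward t cannot point at each other. In a correct step that names no edge, c ≠ t, since otherwise u would answer c. So the weight of t is halved only in incorrect steps.

Each step that names no edge multiplies the total weight by at most 3/4. If there are n such steps, then $2N(3/4)^n\ge2^{-\tau/10}$, which gives n < τ/4. Thus more than τ/2 steps name an edge containing t.

Output any node that lies on the named edge in more than τ/2 steps. It shares a named edge with t. ∎

After near-linear preprocessing of H, a search takes $\Lambda^{O(1)}$ time. To see this, root H and list it in preorder. The weights are constant on O(τ) intervals, so any subtree weight can be computed in $\Lambda^{O(1)}$ time. For c, take the deepest node whose subtree has more than half of the weight. It lies on the path from the root to the weighted median of the list, and is found by binary search on that path.

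### 3.3 Certifying triples of sets

We use the algorithmic weak regularity lemma of Fox, Lovász and Zhao [15, Theorem 2.1]. Given γ > 0 and $Q\in[-1,1]^{n\times n}$, it deterministically computes, in time $\gamma^{-O(1)}n^2$, a linear combination $\bar Q$ of $O(\gamma^{-16})$ matrices of the form $\mathbf 1_S\mathbf 1_{S'}^{\top}$ such that $Q-\bar Q$ has spectral norm at most γn. Writing Q(A,B) for the sum of the entries in A×B, it follows that

$$|Q(A,B)-\bar Q(A,B)|\le\gamma n^2\qquad\text{for all }A,B.\tag{2}$$

**Lemma 8.** Let W ⊆ X with |W| ≤ 1500M. From the similarities within W, one can compute a partition of W into $O_\varepsilon(1)$ *atoms*, and a rule that *accepts* certain triples (A,B,D) of disjoint m-subsets of W, with these properties.

1. Acceptance depends only on how many items each of A, B, D has in each atom.
2. The triples (A,B,D) and (A,D,B) are never both accepted.
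3. If a cluster of T contains A∪B and is disjoint from D, then (A,B,D) is accepted.

For fixed ε, constructing and evaluating the rule take $M^{O(1)}$ time.

*Proof.* For each a ∈ W, list W∖{a} in decreasing order of similarity to a, breaking ties arbitrarily. Put J = ⌈1500M/g⌉. For each *grid value* t ∈ {g, 2g, …, Jg}, let $Q_t(a,b)$ be 1 if b is among the first t items of a's list, and 0 otherwise.

Compute $\bar Q_t$ with γ = g²/(4J(1500M)²). This γ is bounded below by a positive function of ε, and the error in (2) is at most g²/(4J). Let the atoms be the common refinement of all the sets appearing in these J decompositions.

Let $h_a(B)$ be the least grid value t with $\bar Q_t(a,B)>m/2$, or ∞ if there is none. Accept (A,B,D) if $h_a(B)<h_a(D)$ for more than half of the items a ∈ A. Properties 1 and 2 are immediate.

For property 3, discard the following items a from A.

- Those with at least (1−ε)m/2 corrupted pairs to B, or at least that many to D. By (E1), there are fewer than 2g.
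- Those with $|Q_t(a,S)-\bar Q_t(a,S)|>g$ for some grid value t and some S ∈ {B,D}. For each t, each S and each sign of the error, (2) allows fewer than g/(4J) such items. So there are fewer than g in total.

Since 3g < m/2, it suffices to prove $h_a(B)<h_a(D)$ for each remaining a.

Let B′ ⊆ B and D′ ⊆ D consist of the items whose pair with a is uncorrupted. Each has more than m/2 + 4g items. Let t₀ be the position in a's list of the g-th item of D′.

Fewer than g items of B′ come after position t₀. Otherwise (E1) gives an uncorrupted pair bd with b ∈ B′, d ∈ D′ and d listed before b. Then $s_{ad}\ge s_{ab}$, contradicting (1).

Round t₀ up to a grid value t. Then

$$Q_t(a,B)>m/2+3g,\qquad Q_t(a,D)<(m/2-4g)+g+g=m/2-2g.$$

The first inequality gives $h_a(B)\le t$. The second also holds at all smaller grid values, so $h_a(D)>t$. ∎

## 4. Proof of Theorem 1

We prove the following statement about one round. Initially |P| = 1, and its hypothesis is trivial.

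**Proposition 9.** Suppose that a round starts with a hierarchy that is 3m-close to T|P, and that none of its searches or majority votes fails. Then it produces a hierarchy that is 3m-close to T|Y. This hierarchy contains every split of T|Y whose sides each have more than 2M + 9m items of P.

### Step 1: Coarsen the current hierarchy

Process the clusters of the current hierarchy from the bottom up. The *free items* of a cluster are those in none of its marked proper subclusters. Mark a cluster if it has at least M free items or at least two maximal marked proper subclusters.

An unmarked cluster has fewer than M free items and at most one maximal marked subcluster. Hence every cluster has fewer than 2M free items and at most two maximal marked proper subclusters.

Let H be the inclusion tree of the marked clusters, with an extra root ρ added on top. Write $C_v$ for the marked cluster at v ≠ ρ, and p(v) for the parent of v. The root has at most one child, and every other node has at most two. Every $C_v$ has at least M items, and $|C_v\setminus C_u|\ge M$ whenever u is a child of v ≠ ρ. Marked nodes with at most one child have disjoint sets of at least M free items, so H has at most 2|P|/M non-root nodes.

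For the analysis, choose for each v ≠ ρ a cluster $C_v^*$ of T|Y with

$$|C_v\,\triangle\,(C_v^*\cap P)|\le3m,$$

and put $C_\rho^*=Y$. These sets are nested in the same way as H, because M > 6m. Specifically, if u is a child of v ≠ ρ, then $C_u^*$ meets $C_v^*$ and does not contain it, so $C_u^*\subsetneq C_v^*$. For two siblings, neither set contains the other, so they are disjoint.

For x ∈ Y, let π\*(x) be the lowest node v with $x\in C_v^*$. The fibre of π\* over v is $C_v^*$ minus the sets of at most two children. It has at most 2M + 9m items of P. By (E3), it has at most 12M items of Y.

For a cluster C of T|Y, let v(C) be the lowest node v with $C\subseteq C_v^*$. Since clusters do not cross,

$$\text{for each child }u\text{ of }v(C),\qquad C_u^*\subsetneq C\quad\text{or}\quad C_u^*\cap C=\emptyset.\tag{3}$$

### Step 2: Locate every item

If H has one node, set π(x) = ρ for all x ∈ Y. Otherwise, apply Lemma 7 to each x ∈ Y, with target π\*(x). A question at v is answered as follows.

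- If v is ρ or a leaf, return its only neighbour.
- If v ≠ ρ has one child u, run Test$(x;C_u,C_v\setminus C_u)$. Return u on outcome xa|b, and p(v) otherwise.
- If v has children u and u′, run Test$(x;C_u,C_{u'})$. Return u on xa|b, u′ on xb|a, and p(v) on ab|x.

If v ≠ π\*(x), then x lies in the starred set of a child of v, or lies outside $C_v^*$. In each case Lemma 6 applies. The bands are $C_u^*\cap P$ and $(C_v^*\setminus C_u^*)\cap P$ when v has one child, and $C_u^*\cap P$ and $C_{u'}^*\cap P$ when it has two. So the answer points toward π\*(x) with probability at least 0.98.

We obtain a map π from Y to the nodes of H with

$$\operatorname{dist}(\pi(x),\pi^*(x))\le1.\tag{4}$$

Each fibre of π has at most 48M items.

Let $Y_v$ be the set of items that π maps to v or to a descendant of v. Call a set Z *r-local at v* if $Z\subseteq Y_v$ and, for every node w exactly r levels below v, the set $Y_w$ is inside Z or disjoint from Z. Such a set is also (r+1)-local at v, and at p(v) if v ≠ ρ.

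Define home(C) = p(v(C)), with home(C) = ρ when v(C) = ρ.

**Lemma 10.**

1. Every cluster C of T|Y is 3-local at home(C).
2. If C₁ is a child of C in T|Y, then home(C₁) is home(C) or a child of home(C).
3. Suppose two crossing sets are 3-local at v and v′. Then one of these nodes is zero, one or two levels below the other, and both sets are 5-local at the higher node.

*Proof.* By (4), $C_w^*\subseteq Y_{p(w)}$ and $Y_w\subseteq C_{p(w)}^*$ for all w ≠ ρ.

For part 1, put v = v(C). By (3), $Y_w$ is inside C or disjoint from C for each grandchild w of v. This suffices when v = ρ. Otherwise $C\subseteq Y_{p(v)}$. A node w three levels below p(v) is a grandchild of v or of its sibling v′. In the second case $Y_w\subseteq C_{v'}^*$, which is disjoint from C.

For part 2, suppose v(C₁) ≠ v(C). Then $C_1\subseteq C_u^*$ for a child u of v(C). By (3), $C_u^*\subsetneq C$, so $C_1=C_u^*$ and v(C₁) = u. The claim follows.

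For part 3, the sets intersect, so v and v′ are comparable. If they were three or more levels apart, the lower set would lie in some $Y_w$ with w three levels below the higher node. It would then be inside the other set or disjoint from it. ∎

### Step 3: Compute the branching splits exactly

Let v have two children u and u′. Let (K₁,K₂) be the split of T|Y separating $C_u^*$ from $C_{u'}^*$. Then $K_1\cup K_2\subseteq C_v^*$. We classify each x ∈ Y as lying in K₁, in K₂, or in neither.

Suppose π(x) is at distance at least 2 from v. By (4), π\*(x) is in the same component of H − v. So x ∈ K₁ if this is the component of u, x ∈ K₂ if it is the component of u′, and otherwise x is in neither.

For each remaining x, take the majority outcome of τ runs of Test$(x;C_u,C_{u'})$. The three cases have true outcomes xa|b, xb|a and ab|x respectively. By Lemma 6 and Hoeffding's inequality, the vote fails with probability at most $e^{-7\Lambda}$. Each item takes part in at most four votes.

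Call the resulting sets K₁, K₂ and K₁∪K₂ *pinned*. They are clusters of T|Y, and by construction they are 3-local at p(v).

This procedure finds every split (L,R) of T|Y whose sides each have more than 2M + 9m items of P. Neither side fits in a fibre of π\*, so (3) gives non-root nodes w and w′ with $C_w^*\subseteq L$ and $C_{w'}^*\subseteq R$. These nodes are incomparable. The split computed at their lowest common ancestor separates $C_w^*$ from $C_{w'}^*$, so it is (L,R).

### Step 4: Reject sets that substantially cross a true cluster

For each node v, form a *window* $W_v$ consisting of:

- all items that π maps to a node zero to four levels below v; and
- any $\min(m,|Y_w|)$ items of $Y_w$, for each node w exactly five levels below v.

Then $|W_v|\le31\cdot48M+32m\le1500M$. Query all pairs within each window, and apply Lemma 8.

A window *refutes* Z if it accepts some (A,B,D) with A∪D ⊆ Z and B∩Z = ∅. A nonempty set Z is a *candidate at v* if:

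- it is 3-local at v;
- it crosses no pinned set; and
- it is not refuted by the window of v, of its parent, or of its grandparent, where these exist.

**Lemma 11.** Every cluster C of T|Y is a candidate at home(C). No candidate m-crosses a cluster of T|Y.

*Proof.* A true cluster is local by Lemma 10 and crosses no pinned set. If an accepted triple (A,B,D) refuted it, property 3 of Lemma 8 would make (A,D,B) accepted too. This contradicts property 2.

Now suppose that a candidate Z at v m-crosses a cluster C. By Lemma 10, both sets are 5-local at a node u that is v, its parent or its grandparent. Each of Z∩C, C∖Z and Z∖C therefore consists of some items mapped at most four levels below u, together with some entire sets $Y_w$ five levels below u.

The window $W_u$ contains all items of the first kind, and $\min(m,|Y_w|)$ items of each such $Y_w$. So each of the three sets has at least m items in $W_u$. Within this window, choose m-sets A ⊆ Z∩C, B ⊆ C∖Z and D ⊆ Z∖C. By Lemma 8, (A,B,D) is accepted. It refutes Z, a contradiction. ∎

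Consequently, any hierarchy on Y whose clusters are all candidates satisfies Proposition 9. Lemma 4, applied in both directions, shows that it is 3m-close to T|Y. The same lemma shows that it contains every pinned set, and hence every split found in Step 3. It remains to find such a hierarchy.

### Step 5: Assemble a hierarchy of candidates

This step makes no queries. Its implicit constants may depend on ε.

Partition each fibre π⁻¹(v) into *cells*, according to membership in the pinned sets and in the atoms of the windows $W_u$ with u zero to four levels above v. A set that is 3-local at u can cut only fibres at most two levels below u. So each fibre has O(1) cells. The *profile* of a set records its number of items in each cell.

Whether Z is a candidate at v depends only on v and the profile of Z. This is clear for locality and for crossing a pinned set, since each $Y_w$ and each pinned set is a union of cells. For a relevant window $W_u$, the set Z is 5-local at u. It therefore contains all or none of the items chosen from each $Y_w$ five levels below u. So its profile determines its count in every atom of $W_u$. By property 1 of Lemma 8, these counts determine whether Z is refuted.

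A *state* is a pair (v,z), where z is the profile of a candidate at v. Such a profile is described by O(1) counts for the top three levels starting at v, and at most eight bits for the subtrees below them. There are thus $M^{O(1)}$ possibilities at each node. Each can be checked in $M^{O(1)}$ time. For refutation, enumerate the atom counts of (A,B,D). For crossing, Lemma 10(3) leaves only O(1) pinned sets to examine.

Call a state (v,z) *solvable* if either

- z has total size 1; or
- z = z₁ + z₂ for solvable states (v₁,z₁) and (v₂,z₂), where each vᵢ is v or a child of v.

Compute the solvable states in increasing order of size. This takes $|Y|M^{O(1)}$ time.

By Lemmas 10(2) and 11 and induction, the profile of every true cluster is solvable at its home. In particular, the profile of Y is solvable at ρ.

Conversely, any set with profile z₁ + z₂ can be divided, cell by cell, into sets with profiles z₁ and z₂. Starting from Y and following the stored decompositions therefore gives a hierarchy of candidates. Store each local set by its O(M) items in the top three levels and its subtree bits. Each division then takes $M^{O(1)}$ time. This proves Proposition 9. ∎

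### Completing the proof

If a search or vote has no winner, a fibre of π exceeds 48M items, or Step 5 has no solution, the algorithm stops and returns an arbitrary hierarchy. The resource bounds below therefore hold on every run.

**Failure probability.** There are at most 4N searches and 16N votes. Given success so far, each fails with probability at most $e^{-7\Lambda}$. Together with Lemma 5, the total is at most $3\delta/4+20Ne^{-7\Lambda}\le\delta$.

**Queries.** A round runs at most 6τ tests per item, each with k² + 2k queries. Also $\sum_v|W_v|\le5|Y|+2m|P|/M\le6|Y|$, so the windows use O(M|Y|) queries. Summing over rounds gives O(N(k²τ + M)) = O(ε⁻⁸NΛ).

**Time.** Step 1 takes linear time. Each set sampled by a test consists of at most two intervals in the leaf order of the current hierarchy. For fixed ε, a test and a search therefore take $\Lambda^{O(1)}$ time each. Pinned sets are stored in local form, and windows are read from a list of Y sorted by the preorder of H. The total time is $N\Lambda^{O(1)}$.

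**Accuracy.** In the last round P = Y = X. Proposition 9 gives (b), and shows that every true split with both sides larger than 2M + 9m is a split of $\hat T$.

For the converse in (a), let $(\hat L,\hat R)$ be a split of $\hat T$ with both sides of size at least 3M. Choose true clusters L and R within 3m of these sides. Neither contains the other, so they are disjoint. The true split separating them has sides of size at least 3M − 3m > 2M + 9m, so it is a split of $\hat T$. It separates an item of $L\cap\hat L$ from an item of $R\cap\hat R$. Only one split of $\hat T$ does this, so it equals $(\hat L,\hat R)$. ∎

## 5. Proof of Theorem 2

Put κ = (1−q)² − 1/2 > 0. Run Theorem 1 with failure probability δ/2, obtaining $\hat T$ and μ. Set ν = ⌈20μ/κ²⌉.

We need one more event. For every true cluster A with |A| ≥ ν and all x ≠ y, at least a (1+κ)/2 fraction of the items w ∈ A∖{x,y} should have both wx and wy uncorrupted. By Hoeffding's inequality, this fails with probability at most $2N^3e^{-\kappa^2(\nu-2)/2}\le\delta/2$. Assume that it holds and that Theorem 1 succeeds.

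Call a split *large* if both its sides have at least ν items. We know the large splits exactly. A *region* is X or a side of a large split. For a region U, let V(U) be the union of all sets L∪R ⊆ U for which (L,R) is a large split.

Two disjoint clusters of size at least ν inside U are separated by a large split inside U. Hence V(U) is empty or equals L∪R for a single large split. The sets U∖V(U) partition X.

**The algorithm.** For each region with |U| ≥ 5ν, choose a cluster $\hat A\subseteq U$ of $\hat T$ with $2\nu\le|\hat A|<4\nu$. One exists by repeatedly descending to the larger child, and one bottom-up pass makes all these choices. Query all pairs between $\hat A$ and U∖V(U).

Merge-sort U∖V(U) with the following comparison. Put x before y if $s_{wx}>s_{wy}$ for more than $|\hat A|/2$ items $w\in\hat A\setminus\{x,y\}$. If neither order wins, decide arbitrarily. In smaller regions, use any order.

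Output the hierarchy that has all the large splits and builds each region U by adding the items of U∖V(U) to V(U) one at a time, in the chosen order. This takes at most 4νN further queries and O(νN log N) time.

**Correctness.** Let C be a true cluster with |C| ≥ 5ν, and let U be the smallest region containing it. Then C meets every true cluster of size at least ν inside U. Otherwise, the split separating them would place C in a smaller region.

If V(U) is nonempty, C therefore meets both its sides. In all cases V(U) ⊆ C.

Choose a true cluster A with $|A\triangle\hat A|\le\mu$. Then ν < |A| < 5ν. It meets U and is smaller than U, so A ⊆ U. It therefore meets C, and since it is smaller than C, we have A ⊆ C.

Take x ∈ C∖V(U) and y ∈ U∖C. In the planted model, $s_{wx}>s_{wy}$ whenever w ∈ A∖{x,y} and both pairs are uncorrupted. The number of such w in $\hat A$ is at least

$$\tfrac{1+\kappa}{2}\bigl(|\hat A|-\mu-2\bigr)-\mu\ \ge\ \tfrac12|\hat A|+\kappa\nu-2\mu-2\ >\ \tfrac12|\hat A|.$$

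So every comparison between C∖V(U) and U∖C puts the item of C first. By induction over the merges, C∖V(U) is a prefix of the sorted list, whatever the other comparisons return. Hence C is an output cluster. ∎

## 6. Proof of Theorem 3

We use random instances where convenient. Averaging then gives a fixed hard instance.

**(i)** The argument reveals labels coordinate by coordinate, in the spirit of Bastide and Groenland's lower bound for exact reconstruction [11].

Give each item an independent, uniformly random infinite binary string. Let T be their trie, with unary nodes suppressed. Let $s_{xy}$ be the length of the common prefix of the strings of x and y. This matrix satisfies tight clustering.

Put d = ⌊(log₂ N)/2⌋ − 1. With probability 1 − o(1), each of the $2^d$ classes defined by the first d bits has at least √N items.

To answer a query xy, reveal the two strings position by position, stopping at their first difference. Any position at which a new bit is revealed ends the scan with conditional probability 1/2. So a query reveals at most four new bits in expectation.

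For large N, the algorithm makes at most Nd/80 queries. By Markov's inequality, with probability at least 9/10 it reveals at most Nd/2 bits. Condition on such a transcript and on the algorithm's coins. This fixes the output, while the unrevealed bits remain independent and uniform.

The output has fewer than 2N clusters. So at most $(2N)^{2^d}$ assignments of length-d prefixes make all $2^d$ classes output clusters. Each assignment has conditional probability at most $2^{-Nd/2}$. Since $(2N)^{2^d}2^{-Nd/2}=o(1)$, the claim follows.

**(ii)** Divide X into nearly equal groups A, B, C. Fix a hierarchy within each group, with consistent similarities greater than 2. Set all A–C similarities to 0.

For the tree ((A,B),C), give A–B pairs the value 2 and B–C pairs the value 1. For the tree (A,(B,C)), exchange these two values. Let a corruption exchange the values 1 and 2 and leave other values unchanged.

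At q = 1/2, the observed matrices have the same distribution. No hierarchy contains both A∪B and B∪C, so the algorithm succeeds with probability at most 1/2 on one of the trees.

**(iii)** Put r = ⌊ln N/(4 ln(1/q))⌋. Take a template tree containing ⌊N/(2r+1)⌋ disjoint splits $(A_i\cup\{a_i\},\,B_i\cup\{b_i\})$, where $|A_i|=|B_i|=r$ and $a_i,b_i$ are placeholders. Put any leftover items outside these splits.

For each i, a fair coin decides whether an item $x_i$ replaces $a_i$ or $b_i$. The other placeholder is deleted. The similarity of two items is the depth of their lowest common ancestor in the template. Corrupted entries are set to −1.

Only the 2r pairs between $x_i$ and $A_i\cup B_i$ depend on coin i. All of them are corrupted with probability $q^{2r}\ge N^{-1/2}$, independently over i. With probability 1 − o(1), this happens for at least $N^{1/3}$ indices. Given the observed matrix, the coins at those indices remain independent and fair.

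No hierarchy contains both $A_i\cup\{x_i\}$ and $B_i\cup\{x_i\}$. The success probability is therefore at most $2^{-N^{1/3}}+o(1)$.

**(iv)** Let C = X∖{x,y}, and fix a hierarchy on C. Consider T = ((C,x),y) and T′ = ((C,y),x). Give pairs within C consistent similarities greater than N² + 1, and put $s_{xy}=0$. The adversary leaves these entries unchanged.

For each w ∈ C, draw t independently and uniformly from {1, …, N²}. Under T, the clean value of $(s_{wx},s_{wy})$ is (t+1, t). The adversary reports:

- (t−1, t) if only wx is corrupted;
- (t+1, t+2) if only wy is corrupted;
- (t, t+1) if both are corrupted.

Under T′, exchange the roles of x and y.

Since (1−q)² = 1/2, in either case the observed pair is within total variation distance N⁻² of an equal mixture of (t+1, t) and (t, t+1). The two matrix distributions are therefore within distance 2/N. No hierarchy contains both C∪{x} and C∪{y}, which proves the claim.

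**(v)** Use the same two trees, and let s be a fully consistent matrix for T. The trees differ only on triples containing both x and y. So whenever xy is corrupted, s also satisfies (1) for T′.

Let the adversary always present s under T, and present s under T′ whenever xy is corrupted. If the output on s contains C∪{x} with probability less than 1/2, the algorithm fails on T with probability more than 1/2. Otherwise, it fails on T′ with probability at least q/2. ∎
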